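\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fq}{\mathfrak q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\KL}{\unlhd}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\GK}{GK}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Prim}{Prim}

\begin{document}
\title{Maximal ideals and the Kazhdan--Lusztig order for $\gl(m|n)$.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

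\begin{abstract}
Coulembier and Musson conjectured, and Coulembier proved, that the inclusions between primitive ideals for $\gl(m|n)$ are given by a Kazhdan--Lusztig quasi-order. For integral weights of arbitrary atypicality, we compute this order in closed form whenever the larger ideal is maximal. The maximal ideals correspond to cap diagrams, and a primitive ideal lies in a given maximal ideal if and only if it satisfies one Robinson--Schensted inequality for each cap. No Kazhdan--Lusztig polynomials enter the answer. This determines the finite dimensional simple modules of every integral primitive quotient, and the primitive ideals contained in the augmentation ideal. We also classify the connected components of the poset, and reduce all inclusions in the finite components to $\gl(m)\oplus\gl(n)$. Finally we show that the analogue of the conjecture for $\fq(n)$ is false for every $n\ge3$.
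\end{abstract}

\section{Introduction.}

For a complex reductive Lie algebra, the work of Joseph and Vogan \cite{Jo,Vo} describes the inclusions between primitive ideals by the left Kazhdan--Lusztig order of \cite{KL}. One part of the picture needs no Kazhdan--Lusztig theory: each central character has exactly one maximal ideal, and this contains every primitive ideal with that central character. For $\gl(m|n)$ this part becomes a real problem. An atypical central character has infinitely many maximal ideals, and a primitive ideal can lie in several of them.

Musson \cite{Mu} proved that every primitive ideal for $\gl(m|n)$ is the annihilator $J(\alpha)$ of a simple highest weight module, and Letzter \cite{Le} found the equalities between these ideals. Coulembier and Mazorchuk \cite{CMa} found the inclusions within one Weyl group orbit. Coulembier and Musson \cite{CMu} used the $\Ext^1$-quiver of category $\cO$ to define a quasi-order $\KL$ for every classical Lie superalgebra, and conjectured that it is the inclusion order for $\gl(m|n)$. Their Theorem 5.8 confirms this for typical, generic and singly atypical weights and for $\gl(2|2)$. In those cases the inclusions are known explicitly in terms of the ones for $\gl(m)\oplus\gl(n)$. Coulembier \cite{Co} then proved the whole conjecture. His theorem does not make the order explicit: to test an inclusion one must compute coefficients of Brundan's Kazhdan--Lusztig polynomials \cite{Br} and search for a chain in the resulting graph.

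Our main result, Theorem \ref{main}, evaluates this order in any degree of atypicality $k$, for all pairs in which the larger ideal is maximal. We attach a number $r_I(\beta)$ to each integral weight $\beta$ and each interval $I\subset\Z$, using one Robinson--Schensted insertion. We show that the maximal ideals are labelled by cap diagrams with $k$ caps. The ideal $J(\beta)$ lies in the maximal ideal of a diagram precisely when, for every cap $C$, the number $r_C(\beta)$ is at least the number of caps in $C$. There is no restriction on $\beta$, and the central character may be arbitrarily singular.

Section \ref{seccomp} applies this to the whole poset. For $k\ge2$ each integral central character has exactly one infinite connected component. On all other components we reduce every inclusion to $\gl(m)\oplus\gl(n)$. This extends the reduction of \cite{CMu} from $k=1$ to all $k$. We also describe the primitive ideals in the augmentation ideal, which was done in \cite{CMu} for $\gl(m|1)$ and $\gl(2|2)$. We do not obtain a closed form for two non-maximal ideals in an infinite component. For such pairs our inequalities are only necessary conditions.

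The proof passes to a general linear Lie algebra of large rank by the truncation method of \cite{CLW,BLW}. There the necessary conditions are those of the \emph{chain order} on tableaux, which comes from the restriction of cells \cite{BV}. In general they are not sufficient, see \cite{Ta}. Melnikov \cite{Me} proved sufficiency when both tableaux have two columns. In our situation neither tableau has a bounded number of rows or columns. We use a splitting principle for the alphabet, which is dual to parabolic induction and close in spirit to the pattern inequalities of Billey and Braden \cite{BB}. Cap diagrams come from the finite dimensional theory of Brundan and Stroppel \cite{BS}.

Since $\KL$ is defined for all classical Lie superalgebras, one can also ask whether the conjecture holds in that generality. The queer type was left aside in \cite{Co}. In Section \ref{secq} we show that the answer is negative for $\fq(n)$ with $n\ge3$.

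\section{Preliminaries.}

Let $\fg=\gl(m|n)$ with its distinguished Borel subalgebra, $U=U(\fg)$ and $W=S_m\times S_n$. As in \cite[Section 2]{CMu}, integral highest weights are written in shifted coordinates as $\alpha=(a_1,\dots,a_m|b_1,\dots,b_n)\in\Z^{m|n}$. The group $W$ permutes the labels on each side, and the trivial module corresponds to $(m-1,\dots,0|0,\dots,n-1)$. We call $\alpha$ \emph{dominant} if the $a_i$ weakly decrease and the $b_j$ weakly increase, and \emph{antidominant} in the opposite case.

We write $M(\alpha)$, $L(\alpha)$ and $J(\alpha)$ for the Verma module, its simple top and the annihilator of the latter. The ideals $J(\alpha)$ form the poset $\Prim_\Z U$, and $\beta\preceq\alpha$ means $J(\beta)\subseteq J(\alpha)$. On one $W$-orbit, $\preceq$ is the inclusion order for $\fg_0=\gl(m)\oplus\gl(n)$, see \cite[Theorem 2.1]{CMu}. So the antidominant weight is a smallest element of its orbit, and the dominant weight is a largest one.

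For a simple reflection $s$, a simple module is \emph{$s$-free} or \emph{$s$-finite} according as the corresponding negative root vector acts injectively or locally nilpotently. The quasi-order $\KL$ is generated by the relations $\beta\KL\alpha$ for which $\Ext^1_\cO(L(\alpha),L(\beta))\neq0$ and, for some $s$, $L(\beta)$ is $s$-free and $L(\alpha)$ is $s$-finite. By \cite{Co} it equals $\preceq$.

If the integer $i$ occurs $c$ times on the left of $\alpha$ and $c'$ times on the right, put
\[\chi_i(\alpha)=c-c',\qquad t_i(\alpha)=\min(c,c').\]
Two weights have the same central character exactly when they have the same $\chi$. The degree of atypicality is $k=\sum_it_i=m-\sum_i\chi_i^+$, where $x^+=\max(x,0)$. We call $i$ \emph{free} if $\chi_i=0$. Intervals are finite intervals in $\Z$, and $\le$ on integer vectors is the dominance order.

\subsection{Characters and translation functors.}

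For $Q\in\cO$ with $\ch Q=\sum c_\kappa\ch M(\kappa)$, let $[Q]$ be the formal sum $\sum c_\kappa\kappa$. If $\kappa$ occurs in $[L(\alpha)]$, then $\kappa$ lies below $\alpha$ in the Bruhat order of \cite{Br}. Moving down in that order increases neither the largest nor the smallest label. The action of $W$ on formal sums corresponds to its action on the numerators
\[\mathsf N(Q)=\ch Q\prod_{\gamma\in\Delta_0^+}(e^{\gamma/2}-e^{-\gamma/2}).\]

\begin{lemma}\label{twist}
Let $L$ be an integral simple module in $\cO$ for $\gl(m|n)$ or $\fq(n)$, and let $x\in W$. Then $x\mathsf N(L)$ is a finite linear combination of the $\mathsf N(L')$ with $L'$ simple and $\ann L\subseteq\ann L'$.
\end{lemma}
\begin{proof}
We may take $x$ to be a simple reflection $s$. If $L$ is $s$-finite, then $s\mathsf N(L)=-\mathsf N(L)$. If $L$ is $s$-free, then the twisting functor satisfies $\mathsf N(T_sL)=s\mathsf N(L)$ and $\ann L\subseteq\ann T_sL$, by \cite[Section 5]{CMa}.
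\end{proof}

The $i$-signature of $\alpha$ is obtained by writing $+,-$ for the labels $i,i+1$ on the left and $-,+$ for the labels $i,i+1$ on the right. After repeatedly cancelling pairs $-+$, there remain $\varepsilon_i(\alpha)$ minus signs and $\phi_i(\alpha)$ plus signs. The crystal operator $\tilde e_i$ changes the leftmost remaining $-$ into $+$, and $\tilde f_i$ changes the rightmost remaining $+$ into $-$. The translation functors $e_i,f_i$ have the following properties, see \cite{Br,Ku} and \cite[Section 3]{CMu}.

\begin{theorem}\label{transl}
\begin{itemize}
\item[\rm(i)] The functors $e_i,f_i$ are exact. They act on the Grothendieck group as the Chevalley generators of $\mathfrak{sl}(\infty)$, and $[L(\alpha)]$ has weight $\chi(\alpha)$.
\item[\rm(ii)] If $\varepsilon_i(\alpha)=0$ then $e_iL(\alpha)=0$. Otherwise $L(\tilde e_i\alpha)$ is a quotient of $e_iL(\alpha)$. The same holds for $\phi_i$ and $f_i$.
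\item[\rm(iii)] If $\ann Q\subseteq\ann Q'$, then $\ann e_iQ\subseteq\ann e_iQ'$. If $\beta\preceq\alpha$, then $\varepsilon_i(\alpha)\le\varepsilon_i(\beta)$ and $\phi_i(\alpha)\le\phi_i(\beta)$.
\item[\rm(iv)] If $\chi(\alpha)=\chi(\beta)$ and $\varepsilon_i(\alpha)=\varepsilon_i(\beta)>0$, then $\beta\preceq\alpha$ if and only if $\tilde e_i\beta\preceq\tilde e_i\alpha$.
\end{itemize}
\end{theorem}

\subsection{Words.}

A \emph{word} is an element $v$ of $\Z^{d|0}$, that is, a weight for $\gl(d)$. For $X\subset\Z$, let $v|_X$ be the subword of letters in $X$. We write $\sh(v)$ for the Robinson--Schensted shape and $\equiv$ for Knuth equivalence, see \cite{Fu}. Knuth equivalence is preserved by restriction to intervals. Every word is equivalent to its \emph{column word}, which reads the columns of its insertion tableau from left to right, each in decreasing order.

``Decreasing'' will mean strictly decreasing. Let $D_q(v)$ be the largest total size of $q$ disjoint, possibly empty, decreasing subsequences of $v$. By Greene's theorem \cite{Gr}, this is the number of boxes in the first $q$ columns of $\sh(v)$. Weakly increasing subsequences give the first $q$ rows in the same way.

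The \emph{standardisation} of $v$ replaces the copies of each letter $i$, from left to right, by the elements of an interval $B_i$ in increasing order. Here the $B_i$ are consecutive intervals. We use the following classical facts, see \cite{Ja,KL,Vo}.

\begin{theorem}\label{classical}
\begin{itemize}
\item[\rm(i)] On the rearrangements of a word, $\preceq$ is unchanged by standardisation and by increasing relabelling of the letters. Knuth equivalent words have the same annihilator. If $i<j$, then $(\cdots ij\cdots)\preceq(\cdots ji\cdots)$.
\item[\rm(ii)] On words with distinct letters, reversing the words reverses $\preceq$.
\item[\rm(iii)] The Gelfand--Kirillov dimension is $\GK L(v)=\binom d2-\sum_j(j-1)\sh(v)_j$.
\item[\rm(iv)] The quasi-order $\preceq$ is generated by the pairs $v\preceq v'$ for which $[L(v')]$ occurs in $s[L(v)]$ for some simple reflection $s$. In the basis $(-1)^{\operatorname{inv}(v)}[L(v)]$, where $\operatorname{inv}$ counts inversions, every operator $1-s$ has non-negative entries.
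\end{itemize}
\end{theorem}

Part (ii) is multiplication by the longest element. The signs in (iv) express that the $W$-graph is bipartite; the singular case follows by translation to the walls.

For $\alpha\in\Z^{m|n}$ and an interval $I$, define the word
\[\alpha^I=(a_1\cdots a_m)|_I\;K_{b_1}\cdots K_{b_n},\]
where $K_b$ lists $I\setminus\{b\}$ in decreasing order. The letter $i\in I$ occurs $n+\chi_i(\alpha)$ times, and $\alpha^H|_I=\alpha^I$ for $I\subseteq H$.

Fix an interval $H$ of size $N\ge2$, and put $d=m+n(N-1)$. Let $V$ be the natural $\gl(N)$-module with basis $H$, so that $V^{\otimes d}$ is spanned by words. Let
\[\mathsf T=V^{\otimes m}\otimes(\Lambda^{N-1}V)^{\otimes n}\subseteq V^{\otimes d}.\]
Define a $W$-equivariant map $\tau$ from formal sums to $\mathsf T$ as follows. If all labels of $\kappa$ lie in $H$, then $\tau(\kappa)$ is the alternating sum of the words obtained from $\kappa^H$ by permuting the letters within each $K_{b_j}$. Otherwise $\tau(\kappa)=0$. We use the super Kazhdan--Lusztig theorem of \cite{CLW,BLW} in the following form. It is the equality of characters given by the equivalence, in \cite{BLW}, between a subquotient of $\cO$ and parabolic category $\cO$ for $\gl(d)$.

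\begin{theorem}\label{BKL}
If all labels of $\kappa$ lie in $H$, then $\tau[L(\kappa)]=[L(\kappa^H)]$. These vectors form a basis of $\mathsf T$.
\end{theorem}

\section{Inclusions in maximal ideals.}

\subsection{The main result.}

For a word $v$ in which the letter $i$ occurs $c_i$ times, put
\[r^q(v)=\sum_i\min(c_i,q)-D_q(v),\qquad r^q_X(v)=r^q(v|_X).\]
The definition of $D_q$ gives
\begin{equation}\label{superadd}
r^q_X(v)\ge0,\qquad r^q_{X\cup Y}(v)\ge r^q_X(v)+r^q_Y(v)\quad\text{if }X\cap Y=\emptyset.
\end{equation}
For $\alpha\in\Z^{m|n}$ and an interval $I$, put
\[\nu_I(\alpha)=\sh(\alpha^I)-(n,\dots,n)\in\Z^{|I|},\qquad
r_I(\alpha)=r^n(\alpha^I)=\sum_j\nu_I(\alpha)_j^+-\sum_{i\in I}\chi_i(\alpha)^+.\]

Fix $\chi$. An \emph{arc diagram} is a finite set of intervals $[a,b]$ with $a<b$, called arcs, which are pairwise nested or disjoint and whose ends are distinct free integers. For an interval $I$, let $h(I)$ be the number of arcs contained in $I$. In particular an arc $C$ is itself counted in $h(C)$.

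A \emph{cap diagram} is an arc diagram in which every free integer inside an arc is an end of some arc. Its arcs are called caps, and a cap $C$ contains $2h(C)$ free integers. Every finite set of free integers is the set of left ends of exactly one cap diagram: working from right to left, join each element to the first unused free integer on its right.

We call $\alpha$ \emph{reduced} if it is dominant and every integer occurring on both sides occurs exactly once on each side. These $k$ integers are then the left ends of a cap diagram, whose caps we call the caps of $\alpha$. If $L(\alpha)$ is finite dimensional, then $\alpha$ is reduced.

\begin{theorem}\label{main}
\begin{itemize}
\item[\rm(i)] The map $\alpha\mapsto J(\alpha)$ is a bijection from the reduced weights to the maximal elements of $\Prim_\Z U$.
\item[\rm(ii)] Let $\alpha$ be reduced and let $\beta\in\Z^{m|n}$ be arbitrary. Then $J(\beta)\subseteq J(\alpha)$, or equivalently $\beta\KL\alpha$, if and only if $\chi(\beta)=\chi(\alpha)$ and
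\[r_C(\beta)\ge h(C)\qquad\text{for every cap $C$ of $\alpha$.}\]
\end{itemize}
\end{theorem}

\begin{example}
The trivial module $L(10|01)$ of $\gl(2|2)$ has caps $[1,2]$ and $[0,3]$. For $\beta=(21|21)$ we get $\beta^{[1,2]}=2112$ and $\beta^{[0,3]}=21\,310\,320$. So $r_{[1,2]}(\beta)=4-3=1$ and $r_{[0,3]}(\beta)=8-6=2$, and $J(\beta)$ lies in the augmentation ideal. For $\beta=(21|12)$ we get $\beta^{[1,2]}=2121$ and $r_{[1,2]}(\beta)=0$, so there is no inclusion. This agrees with \cite[Section 6.3]{CMu}.
\end{example}

The proof occupies the rest of this section and the next two.

\subsection{Necessary conditions.}

Comparing signatures shows that $\alpha\mapsto\alpha^I$ commutes with $\tilde e_i$ and $\tilde f_i$ whenever $i,i+1\in I$. Hence the component of $\alpha$ for these operators has a unique highest element $\alpha^0$, and $\chi(\alpha^0)|_I=\nu_I(\alpha)$.

\begin{lemma}\label{weights}
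Let $F$ be a composite of functors $e_i$ with $i,i+1\in I$. If $FL(\alpha)\neq0$, then the weight of $FL(\alpha)$, restricted to $I$, is at most $\nu_I(\alpha)$. Equality holds for some $F$ with $FL(\alpha)\ne0$.
\end{lemma}
\begin{proof}
By Theorem \ref{transl}(ii), $L(\alpha^0)$ is a quotient of some $FL(\alpha)$, which gives the last claim. Likewise $L(\alpha)$ is a quotient of $GL(\alpha^0)$ for a composite $G$ of functors $f_i$. If $FL(\alpha)\ne0$, then $[FGL(\alpha^0)]$ is a non-zero vector of the highest weight module generated by $[L(\alpha^0)]$. This gives the bound.
\end{proof}

\begin{proposition}\label{necessary}
If $\beta\preceq\alpha$, then $\nu_I(\alpha)\le\nu_I(\beta)$ and $r_I(\alpha)\le r_I(\beta)$ for every interval $I$. If $v\preceq v'$ are words, then $r^q_I(v')\le r^q_I(v)$ for all $q$.
\end{proposition}
\begin{proof}
Choose $F$ giving equality for $\alpha$ in Lemma \ref{weights}. Then $FL(\beta)\neq0$ by Theorem \ref{transl}(iii), and this module has the same weight. So $\nu_I(\alpha)\le\nu_I(\beta)$. The other claims follow from Greene's theorem.
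\end{proof}

\begin{lemma}\label{calc}
Let $\beta\in\Z^{m|n}$ have degree of atypicality $k$, and let $a<b$.
\begin{itemize}
\item[\rm(i)] We have $r_I(\beta)\ge k$ for all sufficiently large $I$.
\item[\rm(ii)] If $\beta$ is antidominant, then $r_{[a,b]}(\beta)=\sum_{a\le i<b}t_i(\beta)$.
\item[\rm(iii)] If $a$ is not a label of $\beta$, then $r_{[a,b]}(\beta)=r_{[a+1,b]}(\beta)$.
\end{itemize}
\end{lemma}
\begin{proof}
Write $\beta^I=uw$, where $w=K_{b_1}\cdots K_{b_n}$. The shape of $w$ has at most $n$ columns.

(i) Let $P$ be an interval of size $j$ containing all labels, and let $I\supseteq P\cup(P+j)$. For each $i\in P$, take all letters $i$ of $u$ followed by the $n$ letters $i+j$ of $w$. These $j$ disjoint weakly increasing subsequences have total size $m+jn$. So the first $j$ entries of $\nu_I(\beta)$ sum to at least $m$.

(ii) Take $I=[a,b]$. As $u$ is weakly increasing, Pieri's rule shows that only the first entry of $\nu_I(\beta)$ can be positive. Let $c$ be the number of letters of $u$ smaller than $b$. The longest weakly increasing subsequence of $uw$ has length $c+n+\chi_b^+$. Indeed, a subsequence which uses a letter $b$ of $u$ has length at most $c+n+\chi_b$, and this length is attained by $u$ followed by all letters $b$ of $w$. Any other subsequence has length at most $c+n$. That length is attained by choosing $b-1$ from the factors with $b_j\ge b$, which come first, and $b$ from the others. Since $c=\sum_{a\le i<b}(\chi_i^++t_i)$, the formula follows.

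(iii) Take $I=[a,b]$. The first row of the tableau of $w$ is $a^n$, so $\beta^{[a,b]}\equiv\beta^{[a+1,b]}a^n$. Appending $a^n$ raises both terms in the definition of $r^n$ by $n$.
\end{proof}

\section{A going-up theorem for $\gl(d)$.}

In this section we fix $n\ge1$ and write $r$ for $r^n$. A letter of a word is \emph{free} if it occurs exactly $n$ times, and arc diagrams are taken with respect to these letters. By \eqref{superadd}, if $r_C\ge h(C)$ holds for all arcs, then it holds for all intervals.

\begin{theorem}\label{up}
Let $v$ be a word and $\cA$ an arc diagram with $k$ arcs, such that $r_C(v)\ge h(C)$ for all $C\in\cA$. Then there is a word $v'\succeq v$ with
\[r_C(v')\ge h(C)\ \text{ for all }C\in\cA,\qquad r^n(v')=k,\qquad r^q(v')=0\ \text{ for all }q\neq n.\]
\end{theorem}

We will argue by induction, treating two complementary sets of letters separately. These sets need not be intervals.

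\subsection{Splitting the alphabet.}

Write $\times$ for parabolic induction from $\gl(d_1)\oplus\gl(d_2)$ to $\gl(d_1+d_2)$, normalised by $M(u_1)\times M(u_2)=M(u_1u_2)$. On formal sums it is concatenation, and $e_i$ acts on it by the Leibniz rule.

\begin{lemma}\label{pure}
Let $Q=L(u_1)\times L(u_2)$. Every primitive ideal containing $\ann Q$ contains the annihilator of a composition factor $L$ of $Q$ with $\GK L=\GK Q$.
\end{lemma}
\begin{proof}
Call a module \emph{small} if its dimension is less than $\GK Q$. Add to all letters of $u_2$ an integer $z>0$ so large that they exceed all letters of $u_1$. The module $S=L(u_1)\times L(u_2+z)$ is simple. Otherwise it would have a further highest weight which rearranges $u_1(u_2+z)$ and has a smaller sum of the first $d_1$ letters, and there is no such word.

Let $E$ be the finite dimensional simple module with unshifted highest weight $(0^{d_1},(-z)^{d_2})$. The tensor identity embeds $Q$ in $E\otimes S$. For any non-zero submodule $Q'\subseteq Q$ we get a surjection $E^*\otimes Q'\to S$. So $Q'$ is not small.

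Let $\mathfrak a$ be the intersection of the annihilators of the composition factors of $Q$ which are not small. As primitive ideals are prime, it suffices to show that a power of $\mathfrak a$ kills $Q$. If not, there is a submodule $Q'\neq0$ with $\mathfrak aQ'=Q'$. Choose $Q''\subseteq Q'$ minimal such that $Q'/Q''$ is small. Then $Q''\ne0$. The ideal $\mathfrak a$ is generated as a one-sided ideal by a finite dimensional ad-stable subspace $E'$. Thus $\mathfrak aQ'/\mathfrak aQ''$ is a quotient of $E'\otimes(Q'/Q'')$, and is small. Minimality gives $\mathfrak aQ''=Q''$. Minimality also shows that a simple quotient of $Q''$ is not small, so that $\mathfrak a$ kills it. This is a contradiction.
\end{proof}

\begin{lemma}\label{product}
Let $u$ be a shuffle of words $u_1,u_2$, and let $u_1'\preceq u_1$ and $u_2'\preceq u_2$. Then there is a word $u'\preceq u$ such that
\[\sh(u'|_I)\le\sh(u_1'|_I)+\sh(u_2'|_I)\]
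for every interval $I$, with equality if $I$ contains all letters.
\end{lemma}
\begin{proof}
Let $x$ be the shuffle permutation with $x(u_1u_2)=u$. It takes the positive roots of $\gl(d_1)\oplus\gl(d_2)$ to positive roots. Hence $x[L(u_1)\times L(u_2)]$ equals $u$ plus a combination of lower weights, and $[L(u)]$ occurs in it. Put $Q=L(u_1')\times L(u_2')$. Induction preserves inclusions of annihilators, so Lemma \ref{twist} gives
\[\ann Q\subseteq\ann\bigl(L(u_1)\times L(u_2)\bigr)\subseteq J(u).\]
By Lemma \ref{pure}, $Q$ has a composition factor $L(u')$ with $u'\preceq u$ and $\GK L(u')=\GK Q$.

Choose $F$ giving equality for $u'$ in Lemma \ref{weights}. Then $FQ\ne0$. The Leibniz rule and Lemma \ref{weights} for $u_1'$ and $u_2'$ give the stated inequality. Finally $\GK Q=d_1d_2+\GK L(u_1')+\GK L(u_2')$. So by Theorem \ref{classical}(iii), the function $\lambda\mapsto\sum(j-1)\lambda_j$ has the same value on $\sh(u')$ and on $\sh(u_1')+\sh(u_2')$. It is strictly monotone for dominance, so these shapes are equal.
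\end{proof}

\begin{proposition}\label{split}
Let the set of letters of $v$ be the disjoint union of $X$ and $Z$. Suppose that $v|_X\preceq v_1$ and $v|_Z\preceq v_2$. Then there is a word $v'\succeq v$ such that
\[r^q_I(v')\ge r^q_I(v_1)+r^q_I(v_2)\]
for every $q$ and every interval $I$, with equality if $I$ contains all letters.
\end{proposition}
\begin{proof}
Let $w^\vee$ be the reverse of the standardisation of $w$, always using the intervals $B_i$ belonging to $v$. By Theorem \ref{classical}(i),(ii), the map $w\mapsto w^\vee$ reverses $\preceq$. It transposes shapes, and its image consists of the words in which every $B_i$ appears in decreasing order.

Apply Lemma \ref{product} to the shuffle $u=v^\vee$ of $(v|_X)^\vee$ and $(v|_Z)^\vee$, with $u_j'=v_j^\vee$. The inequality for the interval $B_i$ shows that $u'|_{B_i}$ is decreasing. So $u'=(v')^\vee$ for some $v'\succeq v$. The inequality for $\bigcup_{i\in I}B_i$ gives $D_q(v'|_I)\le D_q(v_1|_I)+D_q(v_2|_I)$, with equality if $I$ contains all letters. This is the assertion.
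\end{proof}

\subsection{Decreasing subsequences.}

\begin{lemma}\label{dich}
Let $O,Y$ be disjoint sets of letters of a word $w$, with all letters in $O$ free. Choose $n$ disjoint decreasing subsequences of $w|_{O\cup Y}$ of maximal total size. Then either $r_{O\cup Y}(w)\ge|O|+r_Y(w)$, or some letter of $O$ occurs in all $n$ subsequences.
\end{lemma}
\begin{proof}
If there is no such letter, the total size is at most $(n-1)|O|+D_n(w|_Y)$.
\end{proof}

Let $w$ be a column word in the letters $1,\dots,N$, and let $w_0$ be the prefix formed by its first $n$ columns. Let $\sigma_i\ge0$ be $\min(c_i,n)$ minus the number of letters $i$ in $w_0$, and put $\sigma(Y)=\sum_{i\in Y}\sigma_i$. Greene's theorem gives
\begin{equation}\label{prefix}
r_{[1,y]}(w)=\sigma([1,y]).
\end{equation}

\begin{lemma}\label{min}
In this situation, suppose that $1,\dots,p$ are free and $r_{[1,p]}(w)=0$. Then for $O\subseteq[1,p]$ and $Y\subseteq[p+1,N]$,
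\[r_{O\cup Y}(w)\ge\min\bigl(\sigma(Y),\,|O|+r_Y(w)\bigr).\]
\end{lemma}
\begin{proof}
By \eqref{prefix}, all letters $\le p$ lie in $w_0$. In the second case of Lemma \ref{dich}, each letter from $Y$ in the chosen subsequences precedes a letter from $O$. It therefore lies in $w_0$, and so $r_{O\cup Y}(w)\ge\sigma(Y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{up}]
We use induction on the number $N$ of distinct letters, which we relabel as $1,\dots,N$. We may replace $v$ by any Knuth equivalent word. For $N\le1$ take $v'=v$.

Suppose that the letters are divided into non-empty sets $X,Z$, so that each arc has both ends in the same set. Suppose also that $v|_X$ and $v|_Z$ satisfy the hypothesis for the two resulting arc diagrams. Then induction and Proposition \ref{split} finish the proof, because the two functions $h$ add up to the one for $\cA$. In this case we say that $X$ \emph{splits off}.

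If $[1,N]$ is not an arc, then a proper initial interval splits off. So assume $[1,N]\in\cA$. If $N=2$, then $v$ has shape $(n+r(v),n-r(v))$ with $r(v)\ge1$. Replace adjacent letters $12$ by $21$ repeatedly. Each step moves up in $\preceq$ and changes $r$ by at most one, and the last word has $r=0$. A word with $r=1$ along the way will do.

Now let $N>2$, and take $v$ to be a column word. Let $p\ge1$ be maximal such that $1,\dots,p$ are left ends of arcs and $r_{[1,p]}(v)=0$. These arcs are $[l,b_l]$ with $N=b_1>\dots>b_p>p$. Put
\[h_l=h([l,b_l])=p-l+1+h([p+1,b_l]).\]
Call an interval a \emph{candidate} if it is $[l,b_l]$ with $2\le l\le p$, or if it is $\{p+1\}$ and $p+1$ is not an end of an arc.

\medskip\noindent\emph{Case 1: some candidate $X=[l,y]$ has $\sigma(X)\le h(X)$.}
We claim that $X$ splits off. The only conditions to check are those for the arcs $[j,b_j]$ with $j<l$, after the letters in $X$ are deleted. Put $O=[j,l-1]$ and $Y=[y+1,b_j]$. By \eqref{prefix} and the hypothesis,
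\[\sigma(Y)=r_{[1,b_j]}(v)-\sigma(X)\ge h_j-h(X),\qquad |O|+r_Y(v)\ge l-j+h(Y)=h_j-h(X).\]
Lemma \ref{min} gives $r_{O\cup Y}(v)\ge h_j-h(X)$, as required.

\medskip\noindent\emph{Case 2: there is no such candidate.}
By \eqref{prefix},
\begin{equation}\label{slack}
r_{[1,b_l]}(v)\ge h_l+1\qquad\text{for }2\le l\le p.
\end{equation}
Also $\sigma_{p+1}\ge1$. If $p+1$ is not an end, this is the assumption of Case 2. If it is a left end, this follows from the maximality of $p$. If it is a right end, then $[p,p+1]$ is an arc and the hypothesis applies. Lemma \ref{min} now gives
\begin{equation}\label{step}
r_{[p,p+1]}(v)\ge1.
\end{equation}

\emph{A new representative.} Reversing a word and the order of the alphabet at the same time preserves Knuth equivalence. Conjugating the construction of column words by this symmetry gives $v\equiv w_1w_2$, where $w_2$ is a product of $n$ decreasing words, each beginning with $N$. In particular $w_1$ contains no $N$.

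The word $w_1$ contains a letter $p$. Otherwise each factor of $w_2$ would contain $p$. Each $p+1$ in $w_2$ would be followed directly by $p$, and each $p+1$ in $w_1$ would precede all letters $p$. This would give $r_{[p,p+1]}(v)=0$, contrary to \eqref{step}.

As $r_{[1,p]}(v)=0$, the letters $\le p$ of $w_1w_2$ form $n$ disjoint subsequences $p,p-1,\dots,1$. So the first of them is a $p$, and it lies in $w_1$. Replacing everything after it by a column word $T$, we get
\[v\equiv w=x\,p\,T,\]
where $x$ has no letters $\le p$ and no letter $N$. The tableau $T|_{[1,p]}$ has at most $n$ columns. So the letters $\le p$ of $T$ form final segments of its first $n$ column factors, and each letter smaller than $p$ occurs once in each of these segments.

\emph{The two subwords.} The displayed $p$ precedes every $N$. Hence $r_{\{p,N\}}(w)\ge1$, which is the hypothesis for $w|_{\{p,N\}}$ with the single arc $[p,N]$.

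Let $Z$ be the set of the other letters. On $Z$ take the diagram $\cA'$ consisting of the arcs $[l-1,b_l]$ for $2\le l\le p$ and the arcs of $\cA$ with left end larger than $p$. It has $k-1$ arcs. We check the hypothesis for $w|_Z$ and $\cA'$. For the arcs of the second kind nothing has changed. For $[l-1,b_l]$ we need
\[r_{O\cup Y}(w)\ge h_l,\qquad\text{where }O=[l-1,p-1],\quad Y=[p+1,b_l].\]
This holds in the first case of Lemma \ref{dich}. In the second case, some $o\in O$ occurs in all $n$ subsequences, and these copies of $o$ come from the $n$ different final segments. In each subsequence, replace the letters from $O$ by the whole final segment containing its copy of $o$. We obtain $n$ disjoint decreasing subsequences of $w|_{[1,b_l]}$. They use the same letters from $Y$ as before, and all letters $\le p$ except one. So $r_{[1,b_l]}(w)\le1+r_{O\cup Y}(w)$, and \eqref{slack} gives the required inequality.

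\emph{Conclusion.} Apply induction to the two subwords, and then Proposition \ref{split}. We get $v'\succeq v$ with $r^n(v')=k$ and $r^q(v')=0$ for $q\ne n$. It satisfies $r_C(v')\ge h(C)$ for the arcs with left end larger than $p$, and $r_{[1,b_l]}(v')\ge h_l$ for $1\le l\le p$. Proposition \ref{necessary} gives $r_{[1,p]}(v')=0$. So Lemma \ref{min} and \eqref{prefix} apply to the column word of $v'$, and yield
\[r_{[l,b_l]}(v')\ge\min\bigl(r_{[1,b_l]}(v'),\ p-l+1+r_{[p+1,b_l]}(v')\bigr)\ge h_l.\qedhere\]
\end{proof}

\section{Return to $\gl(m|n)$.}

Fix $\chi$ with degree of atypicality $k\ge1$. We need two lemmas to transfer Theorem \ref{up} to $\fg$.

\begin{lemma}\label{transfer}
Let $\beta,\gamma$ have central character $\chi$ and all labels in an interval $H$. If $\beta^H\preceq\gamma^H$ and $r_H(\gamma)=k$, then $\beta\preceq\gamma$.
\end{lemma}
\begin{proof}
We use the notation of Theorem \ref{BKL} and the signed basis of Theorem \ref{classical}(iv). There is a product $y$ of operators $1-s$ such that $[L(\gamma^H)]$ occurs in $y[L(\beta^H)]$.

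Let $\pi\in\C S_d$ be the antisymmetriser projecting $V^{\otimes d}$ onto $\mathsf T$. Multiply the orthogonal projections $(1-s)/2$ for all $s$ acting within the $n$ blocks of positions. The powers of this product converge to $\pi$. So $\pi$, like $y$, has non-negative entries. As $\pi$ fixes $[L(\gamma^H)]$, this vector also occurs in $\pi y[L(\beta^H)]$.

The operator $\pi y$ restricts to a $\gl(N)$-endomorphism of $\mathsf T$. After twisting by a character, $\mathsf T$ is $V^{\otimes m}\otimes(V^*)^{\otimes n}$. By the first fundamental theorem of invariant theory, the restriction is $x+z$, where $x\in\C W$ and $z$ is a sum of maps factoring through $V^{\otimes(m-1)}\otimes(V^*)^{\otimes(n-1)}$. The image of $z$ lies in the sum $\mathsf T'$ of the isotypic components whose highest weight $\nu$ has $\sum_j\nu_j^+<m$.

By Lemma \ref{weights}, the vector $[L(\kappa^H)]$ lies in the sum of the isotypic components with highest weight at most $\nu_H(\kappa)$. So it lies in $\mathsf T'$ if $\sum_j\nu_H(\kappa)_j^+<m$. The weights with labels in $H$ form the crystal of $\mathsf T$, so the number of such $\kappa$ is $\dim\mathsf T'$. These vectors are therefore a basis of $\mathsf T'$. Since $r_H(\gamma)=k$, the weight $\gamma$ is not one of these $\kappa$. We conclude that $[L(\gamma^H)]$ occurs in
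\[x[L(\beta^H)]=\tau\bigl(x[L(\beta)]\bigr).\]

By Lemma \ref{twist}, $x[L(\beta)]$ is a finite sum $\sum c_\kappa[L(\kappa)]$ over weights $\kappa\succeq\beta$. No weight in the formal sum $x[L(\beta)]$ has a label above $H$. By triangularity, the same holds for every $\kappa$ with $c_\kappa\neq0$. If $\kappa$ has a label below $H$, then $\tau[L(\kappa)]=0$. Theorem \ref{BKL} now shows that $c_\gamma\ne0$.
\end{proof}

\begin{lemma}\label{reduced}
Let the interval $H$ contain the support of $\chi$. Let $v$ be a word with letters in $H$, in which $i$ occurs $n+\chi_i$ times. If $r^n(v)=k$ and $r^q(v)=0$ for $q\neq n$, then $v\equiv\gamma^H$ for a reduced weight $\gamma$ with labels in $H$.
\end{lemma}
\begin{proof}
The hypothesis determines the column lengths of $\sh(v)$. We find that $\nu=\sh(v)-(n,\dots,n)$ is obtained from $\chi|_H$ by changing $k$ zeros to $1$, changing $k$ zeros to $-1$, and sorting. Its positive entries form a partition $\lambda$ of $m$, and the absolute values of its negative entries form a partition $\mu$ of $n$.

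Let $\kappa^0\in\Z^{m|n}$ be the typical dominant weight with $\chi(\kappa^0)|_H=\nu$. By the signature rule it is a highest element for the crystal operators belonging to $H$, and so are its two halves. The component of $(\kappa^0)^H$ contains words with every insertion tableau of shape $\sh(v)$. So the component of $\kappa^0$ contains a weight $\kappa$ with $\kappa^H\equiv v$, and $\chi(\kappa)=\chi$. Each half of $\kappa$ lies in the component of the corresponding half of $\kappa^0$.

Put $t=t(\kappa)$. The multiplicities $\chi_i^++t_i$ in the left half, once sorted, are dominated by $\lambda$. So at least $k+\#\{i:\chi_i>0\}$ of them are non-zero. As $\sum t_i=k$, this forces $t_i\le1$ for all $i$, and $t_i=0$ if $\chi_i>0$. The right half shows in the same way that $t_i=0$ if $\chi_i<0$. Thus the dominant weight $\gamma$ in the orbit of $\kappa$ is reduced, and the multiplicities in the two halves are rearrangements of $\lambda$ and $\mu$.

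Write $\kappa^H=uw$ according to the two halves. We have shown that the shape of each of $u,w$ is its sorted content, which is the least possible shape. By Proposition \ref{necessary} for $\gl(m|0)$ and $\gl(0|n)$, the same is true for the two parts of $\gamma^H$. There is only one tableau with a given content whose shape is the sorted content. So $\gamma^H\equiv\kappa^H\equiv v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Inclusions preserve the central character, so fix $\chi$. If $k=0$, the weights form one orbit and the theorem is clear. Let $k\ge1$. We establish two statements.

\smallskip
(a) \emph{Let $\cA$ be an arc diagram with $k$ arcs, and suppose $r_C(\beta)\ge h(C)$ for all $C\in\cA$. Let $H$ contain the arcs and the labels of $\beta$. Then there is a reduced $\gamma\succeq\beta$ which satisfies the same inequalities and has $r^q(\gamma^H)=0$ for $q\ne n$.}

This follows by applying Theorem \ref{up} to $\beta^H$, and then Lemmas \ref{reduced} and \ref{transfer}.

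\smallskip
(b) \emph{Let $\alpha,\gamma$ be reduced, and let $H$ contain the caps of $\alpha$. If $r^q(\gamma^H)=0$ for $q\ne n$, and $r_C(\gamma)\ge h(C)$ for all caps $C$ of $\alpha$, then $\gamma=\alpha$.}

For $I\subseteq H$, \eqref{superadd} gives $r^q(\gamma^I)=0$ for $q\neq n$. So columns $n$ and $n+1$ of $\sh(\gamma^I)$ have lengths
\[\#\{i\in I:\chi_i\ge0\}-r_I(\gamma)\qquad\text{and}\qquad\#\{i\in I:\chi_i>0\}+r_I(\gamma).\]
Hence $2r_I(\gamma)$ is at most the number of free integers in $I$. For a cap $C=[a,b]$ of $\alpha$, this gives $r_{[a+1,b]}(\gamma)<h(C)\le r_{[a,b]}(\gamma)$. By Lemma \ref{calc}(iii), $a$ is a label of $\gamma$. It is free, so it occurs on both sides. This holds for all $k$ left ends, and therefore $\gamma=\alpha$.

\smallskip
Now let $\alpha$ be reduced. If $\beta$ satisfies the inequalities in (ii), then (a) and (b) give $\beta\preceq\alpha$. By Lemma \ref{calc}(ii), the antidominant weight in the orbit of $\alpha$ is such a $\beta$. Applying (a) and (b) to it shows that, for all large $H$,
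\begin{equation}\label{self}
r_C(\alpha)\ge h(C)\ \text{ for the caps $C$ of $\alpha$},\qquad r^q(\alpha^H)=0\ \text{ for }q\neq n.
\end{equation}
Proposition \ref{necessary} and \eqref{self} show that the inequalities are also necessary. This proves (ii).

For (i), let $\beta$ be arbitrary. By Lemma \ref{calc}(i), statement (a) applies to a diagram of $k$ sufficiently large nested arcs. So $\beta\preceq\gamma$ for some reduced $\gamma$. If $\gamma\preceq\alpha$ are both reduced, then (ii), (b) and \eqref{self} for $\gamma$ give $\gamma=\alpha$. These two facts prove (i).
\end{proof}

\section{Connected components and the augmentation ideal.}\label{seccomp}

\subsection{The connected components.}

Fix $\chi$, and list the free integers as $\cdots<x_0<x_1<\cdots$. The \emph{gap} $g$ is the set of integers $i$ with $x_g\le i<x_{g+1}$. Let $G(\beta)$ be the multiset of $k$ gaps in which $g$ has multiplicity $\sum_{x_g\le i<x_{g+1}}t_i(\beta)$. We call a multiset of gaps \emph{sparse} if any two of its members differ by at least $2$. For $k\le1$ this always holds. As in \cite{CMu}, let $Z(\beta)$ be the poset of primitive ideals containing $J(\beta)$.

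\begin{theorem}\label{components}
Consider the ideals in $\Prim_\Z U$ with central character $\chi$.
\begin{itemize}
\item[\rm(i)] For every sparse $G$, the ideals $J(\beta)$ with $G(\beta)=G$ form a finite connected component with a unique maximal element.
\item[\rm(ii)] If $k\ge2$, all remaining ideals form a single infinite connected component.
\item[\rm(iii)] If $\beta$ is antidominant and $G(\beta)$ is sparse, then an explicit product of crystal operators maps $Z(\beta)$ isomorphically onto the poset of all primitive ideals with one typical central character.
\end{itemize}
\end{theorem}

The poset in (iii) belongs to one $W$-orbit, so it is a poset of primitive ideals for $\fg_0$. Every weight lies above the antidominant weight of its orbit. Thus (iii) reduces all inclusions in the finite components to $\fg_0$.

\begin{proof}
Say that a cap $[x_g,x_{g'}]$ \emph{covers} the gaps $g,\dots,g'-1$. Let $\beta$ be antidominant and $\alpha$ reduced. By Theorem \ref{main} and Lemma \ref{calc}(ii),
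\begin{equation}\label{cover}
\beta\preceq\alpha\iff\text{every cap $C$ of $\alpha$ covers at least $h(C)$ members of $G(\beta)$.}
\end{equation}
In particular, weights with the same $G$ lie in the same component.

(i) Suppose that \eqref{cover} holds with $G=G(\beta)$ sparse. A cap $C$ with $h=h(C)\ge2$ covers $2h-1$ gaps. So it covers exactly $h$ members of $G$, including its first and last gap. Only $h-2$ members are left for the $h-1$ caps strictly inside $C$, which is impossible. Hence every cap covers a single gap, and these gaps form $G$. This determines $\alpha$. Conversely, \eqref{cover} shows that every weight below this $\alpha$ has multiset $G$. Part (i) follows.

(ii) Start with the caps $[x_g,x_{g+1}]$ and $[x_{g-1},x_{g+2}]$. Given any $k-2$ further gaps, treat them in turn. For each one, join the nearest unused free integers on its two sides. This gives a cap diagram. It satisfies \eqref{cover} for the $k-2$ gaps together with any of $\{g-1,g\}$, $\{g,g\}$ and $\{g,g+1\}$. So the moves
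\[\{g,g\}\leftrightarrow\{g,g+1\}\leftrightarrow\{g+1,g+1\},\]
applied to any two members of $G$, preserve the component. If $G$ is not sparse, they produce a repeated pair and carry it to any position. The move $\{g,g+1,g+1\}\leftrightarrow\{g,g,g+1\}$ then shifts any other member by one. Thus all multisets which are not sparse are connected.

(iii) Suppose that $\varepsilon_i$ is constant on $Z(\beta)$, and put $\beta'=\tilde e_i^{\,\varepsilon_i(\beta)}\beta$. By Theorem \ref{transl}(iii), $\varepsilon_i$ vanishes on $Z(\beta')$. So Theorem \ref{transl}(iv) gives $Z(\beta)\cong Z(\beta')$. This applies when $\phi_i(\beta)=0$. The same holds with $\varepsilon_i,\tilde e_i$ and $\phi_i,\tilde f_i$ interchanged.

Choose $i$ with $t_i(\beta)=1$, and let $x\le i<y$ be consecutive free integers. If $x<i$, then $x$ is not a label, so $\varepsilon_x(\beta)$ or $\phi_x(\beta)$ is zero. The corresponding power of $\tilde f_x$ or $\tilde e_x$ interchanges $\chi_x$ and $\chi_{x+1}$. It preserves antidominance, $t$ and sparseness. If $y>i+1$, then $t_{y-1}=t_y=0$, and we interchange $\chi_{y-1}$ and $\chi_y$ in the same way. Repeating these steps, we reach $x=i$ and $y=i+1$.

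Now $\beta$ has the label $i$ once on each side and has no label $i+1$. By the proof of (i), the same is true of the unique reduced weight above $\beta$. So $\varepsilon_i=1$ on all of $Z(\beta)$, and $Z(\beta)\cong Z(\tilde e_i\beta)$. The weight $\tilde e_i\beta$ is antidominant, of atypicality $k-1$. Three consecutive gaps have merged into one, which contains no member of the new multiset, so this is again sparse. Induction on $k$ ends at a typical antidominant weight, and every ideal with its central character lies above it.
\end{proof}

\subsection{The augmentation ideal.}

Since $\gl(m|n)\cong\gl(n|m)$, we may assume $m\ge n$.

\begin{corollary}
The ideal $J(\beta)$ is contained in $\fg U$ if and only if $\beta$ has the central character of the trivial module and
\[r_{[n-j,\,m-1+j]}(\beta)\ge j\qquad\text{for }1\le j\le n.\]
The number of minimal primitive ideals contained in $\fg U$ is
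\[\frac{m-n+1}{m+2n+1}\binom{m+2n+1}{n}.\]
\end{corollary}
\begin{proof}
The intervals listed are the caps of $(m-1,\dots,0|0,\dots,n-1)$, so the first claim is Theorem \ref{main}. The minimal elements of $\Prim_\Z U$ correspond bijectively to the antidominant weights \cite[Section 4]{CMu}. By Lemma \ref{calc}(ii), we must count multisets of $n$ integers with at least $j$ members in the $j$th of $n$ nested sets, where the $j$th set has size $m-n+2j-1$. These correspond to the sequences $1\le y_1\le\dots\le y_n$ with $y_j\le m-n+2j-1$. The generalised ballot formula gives their number.
\end{proof}

This gives $m$ for $\gl(m|1)$ and $3$ for $\gl(2|2)$, as found in \cite{CMu}. For $\gl(3|3)$ it gives $12$.

\section{The Kazhdan--Lusztig order for $\fq(n)$.}\label{secq}

For $\fq(n)$ the quasi-order $\KL$ is defined in the same way, and $\mu\KL\lambda$ implies $J(\mu)\subseteq J(\lambda)$ by \cite[Proposition 5.4]{CMu}. In this section weights are not shifted, $W=S_n$, and $\gamma_i=\epsilon_i-\epsilon_{i+1}$ are the simple roots, with reflections $s_i$. The modules $L(-\gamma_i)$ are among the bounded modules studied by Gorelik and Grantcharov \cite{GG}.

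\begin{theorem}
Let $n\ge3$. There is an $i\ge2$ such that $J(-\gamma_1)\subseteq J(-\gamma_i)$ in $U(\fq(n))$, while $-\gamma_1\KL-\gamma_i$ does not hold.
\end{theorem}
\begin{proof}
Let $\fq(n)$ act by the operators $x_i\partial_{x_j}+\xi_i\partial_{\xi_j}$ and $x_i\partial_{\xi_j}+\xi_i\partial_{x_j}$ on the part $\Omega$ of total degree zero in
\[\bigl(\C[x_1^{\pm1},x_2,\dots,x_n]/\C[x_1,\dots,x_n]\bigr)\otimes\Lambda(\xi_1,\dots,\xi_n).\]
For $c\ge1$, the $\gl(n)$-module $S^c\C^n\otimes\Lambda^p\C^n$ has highest weights $(c+1,1^{p-1})$ and $(c,1^p)$, padded with zeros. The first is absent if $p=0$ and the second if $p=n$. So each central element of $U(\gl(n))$ satisfies an equation whose coefficients are polynomial in $c$. With $c$ replaced by the Euler operator, this is an identity of differential operators. It therefore holds on $\Omega$ with $c=-p$. Both weights then lie in the dot orbit $W\cdot0$. Hence $\Omega$ has trivial generalised central character for $\gl(n)$. It lies in $\cO$, and $\GK\Omega=n-1$.

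The weight $-\gamma_1$ occurs in $\Omega$, and all other non-zero weights are lower. As $L(0)$ is one dimensional, $L=L(-\gamma_1)$ is a composition factor of $\Omega$.

Suppose that $\ann L\subseteq J(\lambda)$. Then the simple $\gl(n)$-module of highest weight $\lambda$ has trivial central character and Gelfand--Kirillov dimension at most $n-1$. By Theorem \ref{classical}(iii), its word is obtained from the decreasing word by moving at most one letter. So the non-zero entries of $\lambda$ form a block $(-l,1^l)$ or $((-1)^l,l)$, with $l\ge0$. The central character for $\fq(n)$ determines $\sum_j\lambda_j^3$, see \cite{Se}, so $l^3=l$. We conclude that
\begin{equation}\label{list}
\lambda\in\{0,-\gamma_1,\dots,-\gamma_{n-1}\}.
\end{equation}

Suppose that only $0$ and $-\gamma_1$ can occur here. By Lemma \ref{twist}, $\mathsf N(L)$ and $\mathsf N(L(0))$ span a $W$-module. It contains the sign representation, so it is a sum of one dimensional modules, and all $s_j$ act on it alike. The module $L$ is $s_2$-finite, because $\Omega$ is. So $\mathsf N(L)$ is anti-invariant, and $\ch L$ is a finite $W$-invariant sum. This is impossible, since $\gamma_1$ is not a weight of $\Omega$. Hence $J(-\gamma_1)\subseteq J(-\gamma_i)$ for some $i\ge2$.

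A chain of generating relations for $\KL$ from $-\gamma_1$ to $-\gamma_i$ would stay in the set \eqref{list}. It cannot pass through $0$, because $L(0)$ is $s$-finite for all $s$. Distinct weights $-\gamma_j$ are incomparable, so their simple modules have no extensions in $\cO$. Therefore no such chain exists.
\end{proof}

\end{document}
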